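\documentclass{moriond}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\AFB{$A_{\mathrm{FB}}$}
\def\AW{$A_{W}$}
\def\Sig{{\cal S}}
\def\SM{{\rm SM}}

\begin{document}
\vspace*{4cm}
\title{Removing the Parton-Distribution Limit on the Sensitivity of Drell-Yan Searches to Broad Resonances of New Gauge Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\maketitle\abstracts{
We study whether uncertainties on Parton Distribution Functions (PDFs) place an ultimate limit on searches for broad $Z'$ and $W'$ bosons. Using Born-level matrix elements, we show that they do not, whatever the PDF parametrisation. With resummed evolution and linear error propagation, we construct event weights that suppress PDF variations of any shape and flavour exponentially relative to the resonance. The significance then grows as a power of the luminosity, with exponents of at least 0.29 and 0.36 for two composite Higgs benchmarks. With the evolution expanded to any finite order, no choice of PDFs reproduces a resonance, and the exponent is 1/2 without any PDF prior. Both results are asymptotic. For the High-Luminosity LHC we give a simpler weight and a conditional bound on its significance.}

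\section{Introduction}
Searches for broad $Z'$ and $W'$ bosons rely on a prediction of the Drell-Yan (DY) continuum, and hence on the Parton Distribution Functions (PDFs). It was shown in Refs.~[1,2], with the method of Ref.~[3], that profiling the PDFs with the forward-backward and lepton-charge asymmetries, \AFB\ and \AW, improves these searches in both the Neutral Current (NC) and Charged Current (CC) channels. At the High-Luminosity LHC (HL-LHC), the PDF error in the NC interference dip is halved and the significance rises by 40--90\%. For a given PDF error, however, the significance of such a counting analysis saturates as the luminosity $L$ grows.\\
Other approaches constrain the PDFs with differential DY data~[4,5], or profile them together with the signal~[6,7]. Even so, PDF errors roughly double the HL-LHC intervals on the oblique parameters in Ref.~[7]. All these methods allow only the variations spanned by a given error set, and changes of the large-$x$ parametrisation can have an effect an order of magnitude larger~[8]. Numerical studies also show that flexible fits can absorb a signal, which conservative or simultaneous fits can recover~[9,10]. Ref.~[11] treats the PDF as an arbitrary function, but in deep inelastic scattering. The closest precursor of this work is Ref.~[12], where a ratio of three NC cross sections at matched momentum fractions cancels the PDFs for one flavour without evolution.\\
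In this article we remove the saturation for PDF variations of arbitrary shape, with five flavours and scaling violations, in both channels. To our knowledge this has not been shown before. The idea is that a feature of a PDF lies along a line of constant $x_1$ or $x_2$, whereas a resonance lies along a line of constant $x_1x_2$. All results are analytic, and the numbers quoted follow by hand from the tables of Ref.~[2].

\section{Broad resonances and the 4-Dimensional Composite Higgs Model}
We allow any finite set of vector bosons $V$, with poles at $\mu_V=M_V^2-iM_V\Gamma_V$. Among the new states we select one with the smallest $\Gamma/M>0$, call its pole $\mu$, and define
\be
\mu=|\mu|e^{-i\gamma},\qquad \gamma=\arctan(\Gamma/M),\qquad h_0=\tfrac12\ln(s/|\mu|).
\ee
We require $|\mu_Z|s<|\mu|^2<s^2$, which at $\sqrt s=14$~TeV means masses between about 1.2~TeV and $\sqrt s$. As examples we take the benchmarks of Refs.~[1,2] in the 4-Dimensional Composite Higgs Model (4DCHM)~[13], listed in Table~\ref{tab:bench}.
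\begin{table}[t!]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
Benchmark & $f$ [TeV] & $g_\rho$ & $M_{Z_3}\simeq M_{W_2}$ [TeV] & $\gamma$ & $h_0$ & $p_0$\\
\hline
A & 3.9 & 1.2 & 5.56 & 0.197 & 0.914 & 0.296\\
\hline
B & 1.5 & 2.2 & 3.45 & 0.197 & 1.391 & 0.363\\
\hline
\end{tabular}
\end{center}
\caption{The benchmarks for $\Gamma/M=20\%$ and $\sqrt s=14$~TeV, with the exponent $p_0$ of Eq.~(\ref{eq:p0}).}
\label{tab:bench}
\end{table}

Let $a=\ln x_1$, $b=\ln x_2$ and $t=\ln\hat s=a+b+\ln s$, and write $q(a,t)$ for $x_1f_q(x_1)$ at the scale $\hat s$. The Born-level NC rate is
\be
F(a,b)\equiv\frac{d\sigma}{da\,db}=\sum_q\hat\sigma_q(\hat s)\left[q(a,t)\bar q(b,t)+\bar q(a,t)q(b,t)\right],
\label{eq:nc}
\ee
\be
\hat\sigma_q=\frac{\hat s}{144\pi}\sum_{\chi,\chi'=L,R}\Big|\sum_V\frac{g^V_{q\chi}\,g^V_{\ell\chi'}}{\hat s-\mu_V}\Big|^2 .
\label{eq:hat}
\ee
We continue $\hat\sigma_q$ to complex $\hat s$ as a rational function. In the CC channel, with left-handed couplings and $z=(1+\cos\theta^*)/2$, the $\ell^+$ rate is
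\be
\frac{d\sigma}{da\,db\,dz}=3z^2G(a,b)+3(1-z)^2G(b,a),\qquad
G=\hat\sigma_W(\hat s)\sum_{U=u,c}\bar D_U(a,t)\,U(b,t),
\label{eq:cc}
\ee
where $\bar D_U=\sum_D|V_{UD}|^2\bar D$ and $\hat\sigma_W$ has the form of Eq.~(\ref{eq:hat}). For $\ell^-$, quarks and antiquarks are exchanged. In this channel we set $F(a,b)=G(a,b)+G(b,a)$.

The PDFs are specified at an input scale $t_0<\ln M_W^2$ and frozen below it. The size of a variation of the input is measured by $\|\delta\|^2=\sum_i\int_0^1dx\,|x\,\delta f_i|^2$, where the sum includes the gluon. We use three properties.
\begin{itemize}
\item[(i)] The true PDFs $q(a,t)$ are holomorphic for ${\rm Re}\,a<0$ and ${\rm Re}\,t>t_0$.
\item[(ii)] An evolved variation $\delta q(a,t)$, however irregular in $a$, is holomorphic in $t$ for ${\rm Re}\,t>t_0$. On compact ranges of $a$ and $t$ it obeys $\int da\,\sup_t|\delta q(a,t)|\le C\|\delta\|$.
\item[(iii)] The continuation of $F$ along $a=b$ has a non-zero residue at $\hat s=\mu$.
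\end{itemize}
Property (iii) is an assumption. It excludes only an exact cancellation of the pole among couplings or flavours. With leading-order DGLAP evolution, (ii) always holds. So does (i) whenever the input is a finite sum of terms $x^A(1-x)^B$ with $B\ge0$ and finite momentum, which we assume for the true PDFs.

To see this, recall that the Mellin moments evolve with the matrix $e^{\tau P(N)}$, where $\tau=(2/\beta_0)\ln[\alpha_s(t_0)/\alpha_s(t)]$~[14]. One has ${\rm Re}\,\tau>0$ for ${\rm Re}\,t>t_0$. The singularities of $P$ lie at real $N\le1$. For large $|N|$ with $|\arg N|\le\pi-\epsilon$, $P$ equals $-2\ln N\,{\rm diag}(C_F,\dots,C_F,C_A)$ plus a bounded matrix.

For (i), the evolved moments grow at most as a power in this sector. The inversion contour can then be bent onto rays at angles $\pm(\pi-\epsilon)$, on which $e^{-Na}$ decays exponentially for $|\arg(-a)|<\pi/2-\epsilon$. For (ii), on the line ${\rm Re}\,N=3/2$ the logarithmic term only damps, so that $\|e^{\tau P}\|\le e^{C|\tau|}$. Plancherel's theorem bounds the evolved variation at each complex $t$, and Cauchy's formula in $t$ bounds the supremum.

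We denote by $\langle w,\sigma\rangle$ the cross section with event weight $w$, and use two Gaussian measures of significance with respect to the Standard Model (SM). The first adds statistical and PDF errors in quadrature, as in Ref.~[2]:
\be
\Sig_\Delta=\sup_w\frac{|\langle w,\sigma-\sigma_\SM\rangle|}
{\big[\langle w^2,\sigma_\SM\rangle/L+\sup_{\|\delta\|\le\Delta}\langle w,\delta\sigma_\SM\rangle^2\big]^{1/2}} .
\label{eq:S1}
\ee
Here $\delta\sigma_\SM$ is the linear response to $\delta$. The error from any Hessian set $\{\delta_m\}$ is covered by taking $\Delta^2=\sum_m\|\delta_m\|^2$.

The second measure uses neither a prior nor a linearisation. Let ${\cal P}_n$ be the set of all PDFs that are polynomials of degree at most $n$ in $t$. Their coefficients are arbitrary functions of $x$, integrable apart from power growth at $x\to0$. This set contains every DGLAP solution, at any loop order, expanded to order $n$ about a fixed scale. We define
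\be
\Sig_n^2=\inf_{f'\in{\cal P}_n}L\int\frac{(d\sigma-d\sigma_\SM[f'])^2}{d\sigma}.
\label{eq:S2}
\ee

\section{Results in the neutral gauge sector}
\noindent{\bf Result 1.} {\it Let $\gamma<(2-\sqrt2)h_0$. For every $\Delta$, however large, $\Sig_\Delta/L^p\to\infty$ as $L\to\infty$ for all}
\be
p<p_0=\frac12-\frac{\gamma}{h_0}+\frac{\gamma^2}{4h_0^2}.
\label{eq:p0}
\ee
The condition on $\gamma$ ensures $p_0>0$. For $\Gamma/M=20\%$ and $\sqrt s=14$~TeV it holds up to $M\simeq9.9$~TeV.

The proof uses Gaussian wave packets, the standard Fourier-Bros-Iagolnitzer probe of analyticity~[15]. Wavelets have been applied to mass spectra in Ref.~[16]. Fix $h<h_0$, close enough to $h_0$ that both inequalities in Result~1 hold with $h$ in place of $h_0$. Put $\tilde a=a+h_0$ and $\tilde b=b+h_0$, so that $u=\tilde a+\tilde b=\ln(\hat s/|\mu|)$, while $y=(a-b)/2$ is the rapidity. On the square $|\tilde a|,|\tilde b|\le h$, which lies above the $Z$ pole, we take
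\be
w_k=\phi_k(\tilde a)\phi_k(\tilde b)=e^{-iku-ku^2/4h-ky^2/h},\qquad \phi_k(r)=e^{-ikr-kr^2/2h},
\label{eq:wk}
\ee
and we set $w_k=0$ elsewhere. Below, $C$ denotes constants independent of $k$, $L$ and $\Delta$.

Consider first the PDF error. Half of the terms in $\delta F_\SM$ have the form $\hat\sigma_q\,\delta q(a,t)\,\bar q(b,t)$, or the same with $q\leftrightarrow\bar q$. At fixed real $a$ they are holomorphic in $b$, by (i) and (ii). We move the $\tilde b$ integral from $[-h,h]$ onto the other three sides of the rectangle with lower corners $\pm h-ih$. On these sides
\be
|\phi_k(r-ir')|=\exp\Big[-k\Big(r'+\frac{r^2-r'^2}{2h}\Big)\Big]\le e^{-kh/2}.
\ee
For the other half of the terms we move the $\tilde a$ integral instead. The bound in (ii) then gives
\be
|\langle w_k,\delta\sigma_\SM\rangle|\le C\|\delta\|\,e^{-kh/2}.
\label{eq:pdf}
\ee
The same argument gives $|\langle w_k,\sigma_\SM\rangle|\le Ce^{-kh/2}$.

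For the signal we use $da\,db=du\,dy$. At fixed real $y$, we lower the segment $|u|\le2(h-|y|)$ to a depth between $h$ and $2h$ at which there is no pole. On the bottom side $|w_k|\le e^{-3kh/4}$. On the vertical sides $|w_k|\le e^{-k[(h-|y|)^2+y^2]/h}\le e^{-kh/2}$. A vertical side meets a simple pole only at isolated values of $y$, where it produces an integrable logarithm. The three sides thus contribute $O(e^{-kh/2})$.

A pole crossed at $u=u_V-i\gamma_V$ contributes with a factor $\exp[-k(\gamma_V-\gamma_V^2/4h+u_V^2/4h)]$. The selected pole, $u=-i\gamma$, dominates exponentially, since every other one has $\gamma_V>\gamma$, or $\gamma_V=\gamma$ and $u_V\ne0$. Its residue $R(y)$ satisfies $R(0)\neq0$ by (iii). The Gaussian integral over $y$ yields
\be
|\langle w_k,\sigma-\sigma_\SM\rangle|=2\pi|R(0)|\sqrt{\pi h/k}\;e^{-k(\gamma-\gamma^2/4h)}\,[1+o(1)],
\label{eq:sig}
\ee
because $\gamma<(2-\sqrt2)h$ implies $\gamma-\gamma^2/4h<h/2$. The PDF error is therefore exponentially smaller than the signal.

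Finally, we take the real weight ${\rm Re}(e^{i\theta}w_k)$, with $\theta$ chosen to retain the whole signal. It is bounded by one, so its statistical error is at most $CL^{-1/2}$. With $k=(\ln L)/h$, and $L$ in any fixed unit, Eqs.~(\ref{eq:pdf}) and (\ref{eq:sig}) give for large $L$
\be
\Sig_\Delta\ge\frac{L^{1/2-\gamma/h+\gamma^2/4h^2}}{C\sqrt{(1+\Delta^2)\ln L}},
\ee
which proves Result~1. We now drop the prior and the linearisation.

\medskip
\noindent{\bf Result 2.} {\it For every $n$ and every width there is a constant $c_n>0$ such that $\Sig_n\ge c_n\sqrt L$. It is enough to use any rectangle in $(x_1,x_2)$ that lies above the input scale and reaches $x_1>|\mu|/s$, even one entirely below the peak.}
\medskip

We say that a function of two variables has rank at most $r$ if it is a sum of $r$ products of functions of one variable. Since $t=a+b+\ln s$, PDFs in ${\cal P}_n$ can be written as $q(a,t)=\sum_{j\le n}q_j(a)b^j$ and $\bar q(b,t)=\sum_{l\le n}\bar q_l(b)a^l$. Their product has rank at most $(n+1)^2$. With $\Pi_Z=\hat s|\hat s-\mu_Z|^2$, the SM quantity $\Pi_Z\hat\sigma_q$ is quadratic in $\hat s=se^ae^b$, and has rank at most 3. Eq.~(\ref{eq:nc}) has ten terms, so $\Pi_ZF_\SM$ has rank at most $r=30(n+1)^2$. For any $r+1$ bins $I_i$ in $a$ and $J_j$ in $b$, the SM thus obeys
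\be
\det Y=0,\qquad Y_{ij}=\langle w_{ij},\sigma\rangle=\int_{I_i}da\int_{J_j}db\;\Pi_ZF,
\label{eq:det}
\ee
for all PDFs in ${\cal P}_n$. The numerator of \AFB\ obeys the same identity with $r=12(n+1)^2$ if the $s$, $c$ and $b$ seas are charge symmetric, because only $u$ and $d$ then contribute.

With a resonance, the rank is infinite. For real $a>-2h_0$, the row $b\mapsto\Pi_ZF(a,b)$ is meromorphic in the strip allowed by (i), which contains the point $b_a=\ln(\mu/s)-a$. The residue at $b_a$ is holomorphic in $a$ for $-2h_0<{\rm Re}\,a<0$. By (iii) it is non-zero at $a=-h_0-i\gamma/2$, so its zeros are isolated.

Choose distinct real $a_0,\dots,a_r$ away from these zeros. If they lie in a short enough interval, no pole of another row falls on $b_{a_i}$, since there are finitely many bosons. Each row then has a pole that the others lack. The rows are therefore linearly independent, and by analyticity they remain so on any real interval of $b$. Hence there are points $b_j$ with $\det[\Pi_ZF(a_i,b_j)]\ne0$, and $\det Y\neq0$ for small bins around them.

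Let $s_{\min}>0$ be the smallest singular value of $Y$. Any SM prediction $Y'$ is singular, so $\sum_{ij}(Y_{ij}-Y'_{ij})^2\ge s_{\min}^2$. By the Cauchy-Schwarz inequality, $(Y_{ij}-Y'_{ij})^2$ is at most $\langle w_{ij}^2,\sigma\rangle$ times the integral in Eq.~(\ref{eq:S2}). It follows that
\be
\Sig_n^2\ge L\,s_{\min}^2\Big/\sum_{ij}\langle w_{ij}^2,\sigma\rangle ,
\label{eq:cn}
\ee
which proves Result~2. A cut on $|\cos\theta^*|$ only rescales $F$, so both tests can be carried out with central leptons for the two benchmarks.

\medskip
At the HL-LHC the peaks contain few events, and a simpler weight is more useful. We extend the ratio of Ref.~[12] to a whole dip window $[M_-,M_+]$ and bound its statistical cost. Let $F_0$ be $F_\SM$ restricted to the window, with integral $\sigma_0$, and let $\sigma_1$ be the rate in the window with the resonances. With $\lambda=M_-/M_Z$ and $l=\ln\lambda$, define $w$ by
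\be
wF_\SM=F_0(a,b)-F_0(a+l,b)-F_0(a,b+l)+F_0(a+l,b+l).
\label{eq:w}
\ee
If all quark and antiquark densities are multiplied by an arbitrary function $1+\varepsilon(a)$, a change of variables gives
\be
\langle w,\sigma_\SM\rangle=\int da\,db\,F_0\,[\varepsilon(a)-\varepsilon(a-l)]\,[\varepsilon(b)-\varepsilon(b-l)].
\ee
There is no term linear in $\varepsilon$. This common rescaling leaves the asymmetries at fixed $(x_1,x_2)$ unchanged, so the weight complements their profiling. Variations that depend on flavour, charge or scale leave a residual error $E_{\rm res}$.

The weight is supported on the dip window and on two control windows, with $\hat s$ lower by factors $\lambda$ and $\lambda^2$. The three are disjoint for both benchmarks, since $\lambda>M_+^2/M_-^2$. We assume full rapidity coverage and two further conditions.
\begin{itemize}
\item[(a)] Above the $Z$ pole, $F_\SM(a+l,b)\le F_\SM(a,b)/\lambda$, as expected from $\hat\sigma\propto1/\hat s$ and falling $xf(x)$.
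\item[(b)] The relative depletion, averaged with $|w|F_\SM$, is at most $(1-\sigma_1/\sigma_0)/\lambda$ in the middle window and is non-negative in the lowest. This is expected from an interference term proportional to $\hat s/(M^2-\hat s)$.
\end{itemize}
By (a), $|w|\le2/\lambda$ in the middle window, where $\int|w|F_\SM=2\sigma_0$. Likewise $|w|\le1/\lambda^2$ in the lowest, where $\int|w|F_\SM=\sigma_0$. By (b), the control windows remove at most a fraction $2/\lambda$ of the signal. Therefore
\be
\Sig\ge\frac{(1-2/\lambda)(\sigma_0-\sigma_1)}{\big[(1+4/\lambda+1/\lambda^2)\,\sigma_0/L+E_{\rm res}^2\big]^{1/2}} .
\label{eq:hl}
\ee
\begin{table}[t!]
\begin{center}
\begin{tabular}{|c||c|c|c|c||c|c|c|}
\hline
 & Window [TeV] & $\sigma_0$ [fb] & $\sigma_1$ [fb] & $E$ [fb] & $\lambda$ & Counting & Eq.~(\ref{eq:hl})\\
\hline
A & 2.06--4.99 & 0.169 & 0.142 & 0.0046 & 22.6 & 3.8 & $\ge4.2$\\
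\hline
B & 1.36--3.36 & 1.53 & 1.45 & 0.031 & 14.9 & 2.3 & $\ge3.8$\\
\hline
\end{tabular}
\end{center}
\caption{Significances of the NC dip at the HL-LHC. The windows, the rounded cross sections and the profiled PDF error $E$ are from Table~3 of Ref.~[2]. The last column is for $E_{\rm res}=0$.}
\label{tab:hl}
\end{table}
Table~\ref{tab:hl} compares this bound with the counting significance $(\sigma_0-\sigma_1)/(\sigma_0/L+E^2)^{1/2}$. In both we use $L=2\times3000$~fb$^{-1}$ for electrons and muons, unit efficiency, and a PDF error common to the two flavours. With its own prescription, Ref.~[2] quotes 4.82 and 2.91 for counting.

On an equal footing and for $E_{\rm res}=0$, the gain over the profiled analysis is at least 11\% for benchmark A and 67\% for benchmark B. A gain survives as long as $E_{\rm res}<0.60\,E$ and $E_{\rm res}<0.78\,E$, respectively. We have not evaluated $E_{\rm res}$, or checked (a) and (b), with a fitted PDF set.

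\section{Results in the charged gauge sector}
In the CC channel $x_1$ and $x_2$ cannot be reconstructed. One measures only $\xi_{1,2}=p_Te^{\pm\eta}/\sqrt s$ for the charged lepton, with $\xi_1=zx_1$ and $\xi_2=(1-z)x_2$. The integral over $z$ mixes the two beams, but the mixing can be undone exactly.

\medskip
\noindent{\bf Result 3.} {\it The bounds on $\Sig_\Delta$ and $\Sig_n$ in Results 1 and 2 also hold for the $(p_T,\eta)$ distribution of leptons of either charge. The first assumes full lepton acceptance. The second needs only an interval of $\eta$, with all $p_T$.}
\medskip

For the first bound we write $\phi_k(r)=\int d\omega\,\hat\phi(\omega)e^{-i\omega r}$, with $\hat\phi=\sqrt{h/2\pi k}\;e^{-h(\omega-k)^2/2k}$, and choose
\be
w_k=\int_0^\infty\! d\omega_1d\omega_2\,\hat\phi(\omega_1)\hat\phi(\omega_2)\,
\frac{\Gamma(4-i\omega_1-i\omega_2)}{3\,\Gamma(1-i\omega_1)\Gamma(1-i\omega_2)}\,
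(e^{h_0}\xi_1)^{-i\omega_1}(e^{h_0}\xi_2)^{-i\omega_2}.
\ee
For $\omega_{1,2}>0$ the exponential factors in Stirling's formula cancel, so $|w_k|\le Ck^{7/2}$. Integration over $z$ with $3z^2$ gives an Euler Beta function, which turns the ratio of Gamma functions into $(1-i\omega_1)(2-i\omega_1)$. The omitted negative frequencies have $\hat\phi\le Ce^{-kh/2}e^{-h|\omega|}$. Hence, uniformly in $a$ and $b$,
\be
\int_0^1dz\,3z^2w_k=\big[(\partial+1)(\partial+2)\phi_k\big](\tilde a)\;\phi_k(\tilde b)+O(k^2e^{-kh/2}),
\ee
and the same holds for $3(1-z)^2$ with $a\leftrightarrow b$. Outside the square $|\tilde a|,|\tilde b|\le h$ the first term is also $O(k^2e^{-kh/2})$. These remainders multiply finite total rates, and $\int da\,db\,|\delta F_\SM|\le C\|\delta\|$, because $\hat\sigma_W\propto\hat s$ at small $\hat s$.

Inside the square the weight is that of Eq.~(\ref{eq:wk}) times a polynomial, so both contour shifts apply unchanged. At $\tilde a=\tilde b=-i\gamma/2$ the polynomial equals $-k^2(1-\gamma/2h)^2+O(k)$ for both terms of Eq.~(\ref{eq:cc}). The signal is thus again proportional to the residue of $F$. All estimates change only by powers of $k\propto\ln L$, which leaves $p_0$ unchanged.

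For the second bound we define, with $\kappa=\sqrt{s\alpha\beta}$ and at fixed $\eta=\frac12\ln(\alpha/\beta)$,
\be
\Phi(\alpha,\beta)=\int dp_T\,\Big(\frac{\kappa}{p_T}\Big)^4e^{-\kappa/p_T}\,\frac{d\sigma}{dp_T\,d\eta}.
\ee
This transform is suggested by the classical relation between Beta and Gamma random variables~[17]. It gives little weight to events below a trigger threshold: for $\kappa\ge1$~TeV and $p_T<25$~GeV, the kernel is below $2\times10^{-11}$.

Put $g_1=\alpha/x_1$ and $g_2=\beta/x_2$. Fixing $\eta$ sets $z=g_1/(g_1+g_2)$, with Jacobian $dz/d\eta=2z(1-z)$, and gives $\kappa/p_T=g_1+g_2$. The factors of $g_1+g_2$ cancel, leaving
\be
\Phi=6\int da\,db\;g_1g_2\,e^{-g_1-g_2}\left[g_1^2\,G(a,b)+g_2^2\,G(b,a)\right].
\label{eq:phi}
\ee
Each kernel is now a product of one factor for each beam. For example, if evolution, charm and $M_W$ are neglected, $\Phi$ has rank two. The ratios $c_{ij}=\Phi(\alpha_i,\alpha_j)/[\Phi(\alpha_i,\alpha_i)\Phi(\alpha_j,\alpha_j)]^{1/2}$ then obey the PDF-independent relation
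\be
c_{12}^2+c_{13}^2+c_{23}^2-2c_{12}c_{13}c_{23}=1 .
\ee

In the general case we set $v_i=1/x_i$ and extend $G$ by zero to $v_i<1$. Eq.~(\ref{eq:phi}) states that $\Phi/(6\alpha\beta)$ is the double Laplace transform of the distribution
\be
\Psi=\partial_{v_1}^2\big[v_1^2G(a,b)\big]+\partial_{v_2}^2\big[v_2^2G(b,a)\big].
\ee
In the SM with PDFs in ${\cal P}_n$, one has $v_1^2G=H/\Pi_W(v_1v_2)$. Here $\Pi_W(v)=|s-\mu_Wv|^2$ is quadratic and $H$ has rank at most $2(n+1)^2$. Moreover,
\be
\Pi_W^3\,\partial_{v_1}^2\frac{H}{\Pi_W}=\Pi_W^2\,\partial_{v_1}^2H-2\Pi_W\Pi_W'\,v_2\,\partial_{v_1}H+(2\Pi_W'^2-\Pi_W\Pi_W'')\,v_2^2H .
\ee
The three polynomials contain at most $5+4+3$ powers of $v_1v_2$. Counting both terms of $\Psi$, we find that $\Pi_W^3\Psi$ has rank at most $48(n+1)^2$. So does its Laplace transform $\Theta=\Pi_W(\partial_\alpha\partial_\beta)^3[\Phi/(6\alpha\beta)]$.

Suppose that $\Theta$ had finite rank on some rectangle in the presence of a $W'$. By analyticity it would have finite rank for all $\alpha,\beta>0$. By uniqueness of the Laplace transform in each variable, so would $\Pi_W^3\Psi$. But $\Psi$ now has a triple pole at $v_1v_2=s/\mu$. Both of its terms carry the same factor $2v_1^2v_2^2$ there, so the coefficient of this pole is proportional to the residue of $F$. The argument of Section~3 then gives arbitrarily many independent rows, a contradiction.

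We can therefore choose points at which a minor of $\Theta$ of size $48(n+1)^2+1$ is non-zero. We smear around them with products of smooth bump functions and integrate by parts. This gives a non-singular matrix $Y_{ij}=\langle w_{ij},\sigma\rangle$, with bounded weights $w_{ij}(p_T,\eta)$, whose SM counterpart is always singular. Eq.~(\ref{eq:cn}) completes the proof of Result~3.

\section{Summary and outlook}
It has been shown that, at Born level, PDF uncertainties do not cap the sensitivity of DY searches to broad $Z'$ and $W'$ bosons. Profiling reduces the PDF error within a given parametrisation. The weights constructed here make it arbitrarily small relative to the signal for variations of any shape. For the 4DCHM benchmarks the significance grows at least as $L^{0.29}$ and $L^{0.36}$ with resummed evolution. At any finite order in the evolution it grows as $L^{1/2}$ with no PDF prior. This is consistent with the absorption found in Refs.~[9,10], which concerns contact interactions in mass spectra at finite luminosity.\\
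These results stop short of new exclusion contours in the $(f,g_\rho)$ plane. Their constants have not been evaluated, and $c_n$ may fall rapidly with $n$. We therefore do not claim that the fully PDF-independent tests outperform profiled fits at 3000~fb$^{-1}$, where our only quantitative statement is the conditional bound of Eq.~(\ref{eq:hl}). Non-linear PDF variations and resummed evolution have been treated separately, and their combination remains open. Hard QCD radiation, electroweak corrections and detector effects would have to be included in an experimental analysis.

\section*{References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}
\item F. Giuli, arXiv:2204.02826.
\item J. Fiaschi, F. Giuli, F. Hautmann and S. Moretti, {\em JHEP} {\bf 02} (2022) 179 [arXiv:2111.09698].
\item J. Fiaschi, F. Giuli, F. Hautmann and S. Moretti, {\em Nucl. Phys.} B {\bf 968} (2021) 115444 [arXiv:2103.10224].
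\item C. Willis {\it et al.}, {\em Phys. Rev.} D {\bf 99} (2019) 054004 [arXiv:1809.09481].
\item {\it Further Reduction of the PDF Uncertainty in the High-Mass Drell-Yan Spectrum Utilizing Neutral and Charged Current Inputs}, arXiv:2511.15683.
\item G. Panico, L. Ricci and A. Wulzer, {\em JHEP} {\bf 07} (2021) 086 [arXiv:2103.10532]; D. Marzocca, arXiv:2612.33302.
\item D. Marzocca and M. Morales-Alvarado, arXiv:2607.07791.
\item J. Fiaschi, F. Giuli, F. Hautmann, S. Moch and S. Moretti, arXiv:2211.06188.
\item E. Hammou {\it et al.}, {\em JHEP} {\bf 11} (2023) 090 [arXiv:2307.10370].
\item E. Cole {\it et al.}, {\em JHEP} {\bf 07} (2026) 043 [arXiv:2602.20235].
\item H. Zhu, J. ter Hoeve, M. Kuusela, M. Ubiali and L. Wasserman, arXiv:2611.04267.
\item M. Boonekamp, F. Chevallier, C. Royon and L. Schoeffel, arXiv:0902.1678, Sec.~5.5.
\item S. De Curtis, M. Redi and A. Tesi, {\em JHEP} {\bf 04} (2012) 042 [arXiv:1110.1613].
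\item A. Vogt, {\em Comput. Phys. Commun.} {\bf 170} (2005) 65 [hep-ph/0408244].
\item J. Sj\"ostrand, {\it Singularit\'es analytiques microlocales}, {\em Ast\'erisque} {\bf 95} (1982).
\item B. G. Lillard, T. Plehn, A. Romero and T. M. P. Tait, arXiv:1906.10890.
\item E. Lukacs, {\em Ann. Math. Statist.} {\bf 26} (1955) 319.
\end{enumerate}

\end{document}
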